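\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\begin{document}
\title{A Lower Bound on Dissipation Correlations and the Anomalous
Dimension of Kolmogorov--1941 Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive from the Navier-Stokes equation, without diagrams, closures or a
scaling ansatz, a lower bound on the fluctuations of the energy
dissipation rate $\ep$. For white-in-time stirring, the relative variance
of $\ep$ averaged over any ball smaller than the outer scale $L$ exceeds a
constant times a power of $\be L/U^3$, uniformly in the viscosity. This
needs no further hypothesis in a periodic box, and only a weak decay of
correlations in unbounded space. Related bounds hold for other random
forces and for free decay. It follows that in Kolmogorov-1941 turbulence
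the correlation function of $\ep$ has a plateau of height $\sim\be^2$
across the inertial interval. The law $\be^2(\eta/R)^\mu$ of L'vov and
Lebedev is therefore possible only with $\mu=0$, that is, with anomalous
dimension $4/3$. We also obtain a fifth-order inertial-range law with an
explicit nonzero coefficient.
\end{abstract}
\maketitle

{\bf Introduction.}\ \
Kolmogorov's 1941 theory (K41) \cite{K41,Frisch} describes the motion
between the outer scale $L$ and the viscous scale
$\eta=(\nu^3/\be)^{1/4}$ by one number, the mean $\be$ of
\begin{equation}
\ep({\bf r})=2\nu s_{\alpha\beta}s_{\alpha\beta},\qquad
s_{\alpha\beta}=\tfrac12(\nabla_\alpha v_\beta+\nabla_\beta v_\alpha).
\label{eps}
\end{equation}
It gives $S_n(R)\sim(\be R)^{n/3}$ for the moments of velocity differences.
It does not fix the correlation function
$K({\bf R})=\langle\ep({\bf r})\ep({\bf r}+{\bf R})\rangle-\be^2$, which
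contains $\nu$ explicitly. By summing ladder diagrams under the K41
assumption, L'vov and Lebedev \cite{LL} obtained
\begin{equation}
K(R)\sim\be^2(\eta/R)^\mu,\qquad \mu=8/3-2\Delta .
\label{LL}
\end{equation}
They left the anomalous dimension $\Delta$ undetermined and proposed that
it accounts for the measured $\mu>0$. In that case dissipation would be
self-averaging: its average $\ep_R$ over a ball of fixed radius $R$ would
cease to fluctuate as $\nu\to0$.

There are two well-known reasons to doubt this. Landau \cite{Landau}
remarked that $\ep$ should vary with the largest eddies, and such
variations are measured \cite{Mouri}. L'vov and Procaccia \cite{LP2,LP3}
derived $\Delta=2-\zeta_2$, where $S_2\propto R^{\zeta_2}$, from the
resummed ladder equations. They concluded that $L$ replaces $\eta$ in
(\ref{LL}) and that $K$ does not decay in K41. The value $\Delta=4/3$ is
thus their prediction. It rests on formal series and scale invariance, and
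it gives no lower bound on the amplitude. The later relations between $\mu$
and the velocity exponents assume fusion rules \cite{LPf}. The rigorous
results known to us bound the dissipation from above in terms of velocity
differences \cite{DDII,Drivas}, or estimate its long-time average
\cite{CP}. They allow a dissipation that does not fluctuate at all.

In this Letter we prove the missing lower bound,
\begin{equation}
V(R)\equiv\langle\ep_R^2\rangle-\be^2\ \ge\ b\,\be^2
\qquad\mbox{for all }R\le L .
\label{main}
\end{equation}
For white-in-time stirring $b$ is a constant times a power of the
dissipation coefficient $C_\ep=\be L/U^3$, where $U$ is the typical
velocity. Viscosity does not otherwise enter, and no scaling is assumed.
We then deduce that K41 admits no power law for $K$ with $\mu\ne0$,
whatever its prefactor. We first explain the mechanism by counting eddies.
The proofs follow and do not rely on that picture.

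{\bf Energy Bookkeeping in a Large Volume.}\ \
Consider a region containing $n\gg1$ eddies of size $L$. In one turnover
time a random force changes the energy of each eddy by a random amount of
order $U^2L^3$. The random part of the total is $n^{1/2}U^2L^3$. In a
steady state this random walk has to be arrested. Exchange with the
surroundings involves only the $n^{2/3}$ eddies on the boundary, so its
random part is $n^{1/3}U^2L^3$, which is too small. Only dissipation is
left. It must be larger when the region holds more energy, by an amount
that does not depend on $\nu$.

In Ref.~\cite{LL} the response of $\ep$ to the largest eddies is their
direct viscous loss $\nu U^2/L^2\sim\be(\eta/L)^{4/3}$, amplified by
$(L/\eta)^\Delta$. The bookkeeping requires this product to be of order
$\be$, which means $\Delta=4/3$.

A similar argument works without a force. The energies of different large
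regions initially differ by $n^{1/2}U^2L^3$. A uniform dissipation would
remove the same amount from each region and preserve these differences.
If they fade during the decay, the dissipation cannot be uniform.

{\bf Exact Balance in Unbounded Space.}\ \
We consider statistically homogeneous solutions $({\bf v},p)$ of
\begin{equation}
\partial_t{\bf v}+({\bf v}\cdot\nabla){\bf v}+\nabla p
=\nu\nabla^2{\bf v}+{\bf f},\qquad
\nabla\cdot{\bf v}=\nabla\cdot{\bf f}=0 .
\label{NS}
\end{equation}
Isotropy is not needed. As in the usual derivation of the 4/5 law, at each
fixed $\nu>0$ the fields are taken to be smooth in ${\bf r}$, with finite
moments, and not to anticipate the force. Our constants depend on no
moments other than those named. We write
$\|X\|_n=\langle|X|^n\rangle^{1/n}$ and $\|X\|=\|X\|_2$, and
$\langle X;Y\rangle$ for a covariance. Unless stated otherwise
$U=\|{\bf v}\|_4$, and always ${\rm Re}=UL/\nu\ge4$. The letters $c$ and
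$C$ denote positive constants independent of $\nu$.

Let $m(d{\bf k})\ge0$ be the spectral measure of $\ep-\be$, and let $K(R)$
denote the average of $K({\bf R})$ over directions. Then
\begin{equation}
K(R)=\int\frac{\sin kR}{kR}\,m(d{\bf k}),\qquad
V(R)=\int g^2(kR)\,m(d{\bf k}),\qquad
g(x)=\frac{3(\sin x-x\cos x)}{x^3}.
\label{spec}
\end{equation}
Fix a smooth function $\phi\not\equiv0$ with $0\le\phi\le1$, supported in
$[\frac12,1]$. Let $X_\kappa$ be the field $X$ filtered by the Fourier
multiplier $\phi(k/\kappa)$. It has zero mean, and
$\|X_\kappa\|\le\|X\|$. Since $g\ge0.9$ on $[0,1]$,
\begin{equation}
\sqrt{V(R)}\ \ge\ 0.9\,\|\ep_\kappa\|\qquad\mbox{for }R\le1/\kappa .
\label{ball}
\end{equation}
It is therefore enough to bound the fluctuations in a single shell with
$\kappa\le1/L$.

Let ${\bf f}\,dt=d{\bf W}$ be Gaussian with zero mean and
\[
\langle f_\alpha(t,{\bf r})f_\beta(t',{\bf r}+{\bf R})\rangle
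=\delta(t-t')D_{\alpha\beta}({\bf R}),\qquad
D_{\alpha\beta}({\bf R})=P\,d_{\alpha\beta}({\bf R}/L).
\]
The shape $d_{\alpha\beta}$ is fixed, with $d_{\alpha\alpha}(0)=2$ and a
smooth Fourier transform supported in the unit ball. The injected power is
$P$, and $P=0$ describes free decay. By It\^o's formula the energy density
$e=v^2/2$ obeys
\begin{equation}
de=(P-\ep-\nabla\cdot{\bf J})\,dt+{\bf v}\cdot d{\bf W},\qquad
{\bf J}=(e+p){\bf v}-2\nu\,s\cdot{\bf v}.
\label{local}
\end{equation}
Filter this equation, apply It\^o's formula to $e_\kappa^2$ and average.
The result is
\begin{equation}
\langle e_\kappa\ep_\kappa\rangle
=\frac12Q_\kappa-\frac12\frac{d}{dt}\|e_\kappa\|^2
-\langle e_\kappa\nabla\cdot{\bf J}_\kappa\rangle ,\qquad
Q_\kappa=\int\phi^2(k/\kappa)\,\hat q({\bf k})\frac{d^3k}{(2\pi)^3}.
\label{master}
\end{equation}
Here $\hat q$ is the Fourier transform of the even function
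$q({\bf R})=D_{\alpha\beta}({\bf R})
\langle v_\alpha({\bf r})v_\beta({\bf r}+{\bf R})\rangle$.

Equation (\ref{master}) is the filtered balance for
$\langle v^2({\bf r})v^2({\bf r}+{\bf R})\rangle$. Falkovich, Fouxon and Oz
\cite{FFO} used this balance at $R\ll L$, where they decoupled $e$ from
$\ep$. We use it at scales above $L$, where the covariance of $e$ and $\ep$
is the leading term. Two inequalities will be needed:
\begin{equation}
|\langle e_\kappa\nabla\cdot{\bf J}_\kappa\rangle|
\le\kappa\|e_\kappa\|\,\|{\bf J}_\kappa\|,\qquad
|\langle e_\kappa\ep_\kappa\rangle|\le\tfrac12U^2\|\ep_\kappa\| .
\label{CS}
\end{equation}

In unbounded space we must also say in what sense $L$ is the correlation
length. We assume that, for some $A$ and $\theta>0$ independent of $\nu$,
\begin{equation}
\|e_\kappa\|\,\|{\bf J}_\kappa\|\le A\,U^5(\kappa L)^{2+\theta}
\qquad\mbox{for }\kappa L\le1 .
\label{cluster}
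\end{equation}
This holds with $\theta<1$ if the covariances of $e/U^2$ and
${\bf J}/U^3$ are bounded by $C(L/R)^{2+\theta}$. They need not be
integrable.

\smallskip
{\it Statement 1. In a stationary state with $P>0$ satisfying
(\ref{cluster}), the bound (\ref{main}) holds with}
\begin{equation}
b=c\,C_\ep^4x_0^6,\qquad
x_0=c\,\min\{C_\ep,\ (C_\ep^3/A)^{1/\theta}\}\le1 .
\label{b1}
\end{equation}
{\it The constants depend only on $d_{\alpha\beta}$, $\phi$ and $\theta$.}
\smallskip

Averaging (\ref{local}) gives $P=\be$. The main step is to show that
$Q=\hat q(0)$ cannot be small, that is, that the flow cannot keep the
forced scales empty. Put
\[
w_\alpha({\bf r})=\int D_{\alpha\beta}({\bf R})\,
v_\beta({\bf r}+{\bf R})\,d^3R,
\qquad\mbox{so that}\quad Q=\langle{\bf v}\cdot{\bf w}\rangle .
\]
The map ${\bf v}\mapsto{\bf w}$ is a Fourier multiplier. Its matrix is
Hermitian, nonnegative, transverse, bounded by $C\be L^3$, and zero for
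$k>1/L$. Hence $\nabla\cdot{\bf w}=0$ and
\[
\|{\bf w}\|^2\le C\be L^3Q,\qquad
\|\nabla{\bf w}\|\le\|{\bf w}\|/L,\qquad
\|\nabla^2{\bf w}\|\le\|{\bf w}\|/L^2 .
\]
Now write $dQ/dt=0$ using (\ref{NS}). The pressure drops out, leaving
\[
\int D_{\alpha\beta}D_{\alpha\beta}\,d^3R
=-2\langle v_\alpha v_\beta\nabla_\beta w_\alpha\rangle
-2\nu\langle{\bf v}\cdot\nabla^2{\bf w}\rangle
\le\frac{4U^2}{L}\|{\bf w}\| .
\]
The left side equals $c\be^2L^3$. Squaring gives the first of the
inequalities
\begin{equation}
c\,C_\ep^2\,\be U^2L^3\le Q\le C\,\be U^2L^3 .
\label{Q}
\end{equation}
The second follows from the definition of $q$. Together they imply
$C_\ep\le C$, so we can arrange $x_0\le1$.

Since $q$ is even,
\[
|\hat q({\bf k})-Q|\le\tfrac12k^2\int R^2|q|\,d^3R
\le C(kL)^2\,\be U^2L^3 .
\]
For $\kappa L\le cC_\ep$ we thus have $\hat q\ge Q/2$ throughout the shell,
and $Q_\kappa\ge c\kappa^3Q$. Equations (\ref{master})--(\ref{cluster}) and
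(\ref{Q}) now give
\[
\langle e_\kappa\ep_\kappa\rangle\ge
\be U^2(\kappa L)^3\left[c\,C_\ep^2-(A/C_\ep)(\kappa L)^\theta\right].
\]
For $\kappa L\le x_0$ the second term in the bracket is at most half of the
first, so
\begin{equation}
\langle e_\kappa\ep_\kappa\rangle\ge c\,C_\ep^2\,\be U^2(\kappa L)^3 .
\label{cov}
\end{equation}
Taking $\kappa=x_0/L$ and using (\ref{CS}) and (\ref{ball}) proves
Statement 1.

The balance takes a simple form when the covariances of $e$, $\ep$ and
${\bf J}$ are integrable. Divide the stationary form of (\ref{master}) by
$\kappa^3$, use
$\langle e_\kappa\ep_\kappa\rangle\le\|e_\kappa\|\|\ep_\kappa\|$, and let
$\kappa\to0$. The current disappears and
\begin{equation}
4I\int K({\bf R})\,d^3R\ \ge\ Q^2,\qquad
I=\int\langle e({\bf r});e({\bf r}+{\bf R})\rangle\,d^3R .
\label{unc}
\end{equation}

In free decay the time derivative in (\ref{master}) takes over the role of
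$Q_\kappa$.

\smallskip
{\it Statement 2. Let ${\bf f}=0$. Suppose that $\|{\bf v}\|_4\le U$ and
(\ref{cluster}) hold for $0\le t\le T$ with fixed $U$ and $L$. Suppose also
that, for all $\kappa L\le x_1\le1$, the values of $\|e_\kappa\|^2$ at
$t=0$ and $t=T$ differ by at least $\beta U^4(\kappa L)^3$. Then for all
$R\le L$}
\begin{equation}
\int_0^T\!\sqrt{V(R)}\,dt\ \ge\ 0.9\,\beta x^3\int_0^T\!\be\,dt,\qquad
x=\min\Big\{x_1,\Big(\frac{\beta L}{4AUT}\Big)^{1/\theta}\Big\}.
\label{decay}
\end{equation}

Indeed, integrating (\ref{master}) at $\kappa=x/L$ gives
\[
\Big|\int_0^T\langle e_\kappa\ep_\kappa\rangle\,dt\Big|
\ge U^4x^3\Big[\frac\beta2-\frac{AUT}{L}x^\theta\Big]
\ge\frac{\beta U^4x^3}{4}.
\]
By (\ref{CS}), $\int\|\ep_\kappa\|\,dt\ge\beta x^3U^2/2$. The energy lost
cannot exceed the initial energy, so $\int\be\,dt\le U^2/2$. Together with
(\ref{ball}) this proves (\ref{decay}).

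When the covariance of $e$ is integrable, $\|e_\kappa\|^2\simeq c\kappa^3I$
at small $\kappa$, and the last hypothesis says that $I$ changes. A
self-averaging dissipation would turn $I$ into an invariant, of the kind
known for scalar density \cite{Corrsin} and magnetic helicity \cite{HS}.
In self-similar decay $I\propto U^4(t)L^3(t)$ and
$dU^2/dt\propto-U^3/L$, so a constant nonzero $I$ requires
$U^2\propto t^{-6/7}$. The classical laws $t^{-6/5}$ and $t^{-10/7}$ give
instead $I\propto t^{-6/5}$ and $I\propto t^{-2}$.

{\bf Periodic Box.}\ \
In a box the current drops out exactly at ${\bf k}=0$, so (\ref{cluster})
is not needed. Let $({\bf a},{\bf b})$ be the volume average of
${\bf a}\cdot{\bf b}$. Put $E=({\bf v},{\bf v})/2$, and let
$\ep_V=\nu(\nabla{\bf v},\nabla{\bf v})$ be the volume average of $\ep$. It
is also the volume average of $\ep_R$. By homogeneity and Jensen's
inequality,
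\begin{equation}
V(R)\ge\langle|\ep_V-\be|\rangle^2\qquad\mbox{for every }R .
\label{jensen}
\end{equation}
In this section $U$ may be any number with
$\langle v^2\rangle\le U^2$ and $UL/\nu\ge4$.

First let ${\bf f}\,dt=\sum_{j=1}^N\sigma_j{\bf h}_j({\bf r})\,dW_j$, with
$\sigma_j>0$ and independent Wiener processes $W_j$. The ${\bf h}_j$ are
real orthonormal solenoidal Fourier modes. Each is built from one pair of
wavevectors $\pm{\bf k}_j$ with $0<k_j\le1/L$.

\smallskip
{\it Statement 3. Every stationary state obeys}
\begin{equation}
\langle|\ep_V-\be|\rangle\ \ge\ \frac{C_\ep^2}{32N^2}\,\be .
\label{box}
\end{equation}
{\it Thus (\ref{main}) holds with $b=(C_\ep^2/32N^2)^2$.}
\smallskip

We use balance relations for functions of the energy and of the mode
amplitudes, a device employed for two-dimensional flow in
Refs.~\cite{KP,Kuksin}. With $a_j=({\bf v},{\bf h}_j)$,
\begin{equation}
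dE=(\be-\ep_V)\,dt+\sum_j\sigma_ja_j\,dW_j,\qquad
da_j=B_j\,dt+\sigma_j\,dW_j .
\label{modes}
\end{equation}
Here $\be=\frac12\sum\sigma_j^2$ by stationarity, and
$B_j=({\bf v},({\bf v}\cdot\nabla){\bf h}_j)-\nu k_j^2a_j$. The integrand
of the first term of $B_j$ has the form
$({\bf v}\cdot{\bf k}_j)({\bf v}\cdot{\bf h}')$, with
${\bf h}'\perp{\bf k}_j$ and $|{\bf h}'|\le\sqrt2$. Its modulus is at most
$k_jv^2/\sqrt2$. Therefore
\[
\langle|B_j|\rangle\le\frac{U^2}{\sqrt2L}+\frac{\nu U}{L^2}
\le\frac{U^2}{L}.
\]

Take $\Psi$ with $\Psi''=1$ on $[-\delta,\delta]$, $\Psi''=0$ elsewhere,
and $|\Psi'|\le\delta$. Here and below such a function is understood as a
limit of smooth ones whose second derivatives decrease to the given one.
Stationarity of $\langle\Psi(a_j)\rangle$ gives
\[
\tfrac12\sigma_j^2\,{\rm Prob}(|a_j|\le\delta)
\le\delta\,\langle|B_j|\rangle\le\delta U^2/L .
\]
For $\delta_j=\sigma_j^2L/(8U^2)$ this probability is at most $1/4$.
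Markov's inequality gives ${\rm Prob}(E>U^2)\le1/2$. Hence
\begin{equation}
{\rm Prob}(E\le U^2,\ |a_j|>\delta_j)\ge1/4 .
\label{small}
\end{equation}
Next take $\Phi$ with $\Phi''=1$ on $[0,U^2]$, $\Phi''=0$ elsewhere, and
$|\Phi'|\le U^2/2$. Stationarity of $\langle\Phi(E)\rangle$ and
(\ref{small}) give
\[
\frac{U^2}{2}\langle|\ep_V-\be|\rangle
\ge\langle\Phi'(E)(\ep_V-\be)\rangle
=\frac12\sum_j\sigma_j^2\langle\Phi''(E)a_j^2\rangle
\ge\frac18\sum_j\sigma_j^2\delta_j^2
=\frac{L^2}{512\,U^4}\sum_j\sigma_j^6 .
\]
Since $\sum\sigma_j^6\ge(2\be)^3/N^2$, this proves (\ref{box}). Only
(\ref{modes}) was used, so the result also holds for weak solutions that
satisfy the energy equality.

The choice $\Phi=E^2/2$ gives the counterpart of (\ref{unc}):
\begin{equation}
\langle E;\ep_V\rangle=\tfrac12Q_V,\qquad
4\,{\rm Var}(E)\,{\rm Var}(\ep_V)\ge Q_V^2,\qquad
Q_V=\sum_j\sigma_j^2\langle a_j^2\rangle
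\ge\frac{C_\ep^2\,\be U^2}{32N^2}.
\label{uncbox}
\end{equation}
The factor 4 is optimal. If all the ${\bf h}_j$ are eigenfunctions of the
curl with the same eigenvalue $k$, then ${\bf v}=\sum a_j{\bf h}_j$ with
Ornstein-Uhlenbeck amplitudes solves (\ref{NS}). It has $\ep_V=2\nu k^2E$,
which gives equality.

A less explicit bound holds for forces that are neither white nor Gaussian.
Put ${\bf z}(t)=\int_0^t{\bf f}\,dt'$. We say that a force {\it can pause}
if, for every $T$ and every tolerance, the conditional probability, given
its past, that ${\bf z}$ and $\nabla{\bf z}$ stay uniformly below that
tolerance on $[0,T]$ is almost surely positive. White noise,
Ornstein-Uhlenbeck noise and Poisson kicks on finitely many modes can
pause. So can a steady force on finitely many modes, once arbitrarily weak
white noise is added to each of them.

\smallskip
{\it Statement 4. Fix a stationary force that can pause. If the stationary
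states have $\langle v^2\rangle\le U^2$ and $\be\ge\ep_0>0$, with $U$ and
$\ep_0$ independent of $\nu$, then (\ref{main}) holds for all small $\nu$
with $b>0$ independent of $\nu$.}
\smallskip

This is Landau's argument made quantitative. Set $T=18U^2/\ep_0$ and
$\gamma=1/(3T)$. Call a pause the event that $|{\bf z}|\le U$ and
$|\nabla{\bf z}|\le\gamma$ on $[0,T]$. During a pause
${\bf u}={\bf v}-{\bf z}$ obeys
\[
\frac{d}{dt}({\bf u},{\bf u})
=-2(({\bf v}\cdot\nabla){\bf z},{\bf u})-2\ep_V
+2\nu(\nabla{\bf v},\nabla{\bf z})
\le3\gamma({\bf u},{\bf u})+\gamma U^2+\nu\gamma^2-\ep_V .
\]
Suppose $E(0)\le U^2$ and $\nu\gamma\le2U^2$. Multiplying by
$\exp(-3\gamma t)\ge1/3$ and integrating, we get
$\int_0^T\ep_V\,dt\le9U^2$. The time average $X$ of $\ep_V$ over $[0,T]$ is
then at most $\be/2$.

Choose $\pi_0>0$ so that, with probability at least $3/4$, the conditional
probability of a pause is at least $\pi_0$. This choice does not involve
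$\nu$. Since ${\rm Prob}(E(0)\le U^2)\ge1/2$ and the flow does not
anticipate the force, ${\rm Prob}(X\le\be/2)\ge\pi_0/4$. Finally
$\langle X\rangle=\be$, so
\[
\langle|\ep_V-\be|\rangle\ge\langle|X-\be|\rangle
=2\langle(\be-X)_+\rangle\ge\pi_0\be/4 .
\]
With (\ref{jensen}) this proves Statement 4.

{\bf Consequences for K41.}\ \
No scaling has been used so far. From K41 we now take two of its standard
assertions, the finite dissipation law and the bounded flatness of velocity
gradients:
\begin{equation}
C_\ep\ge c,\qquad \langle\ep^2\rangle\le M\be^2,
\label{K41}
\end{equation}
with $M$ independent of $\nu$. The second is also what (\ref{LL}) gives at
$R\sim\eta$. In a fixed box with zero mean velocity, the first already
follows from $S_2\le C(\be R)^{2/3}$, because $\langle v^2\rangle$ is half
the average of $S_2$ over all separations.

\smallskip
{\it Statement 5. Assume (\ref{K41}) in the setting of Statement 1, 3 or 4.
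Then}
\begin{equation}
\tfrac12b\,\be^2\le K(R)\le M\be^2
\label{plateau}
\end{equation}
{\it for all $R\le L$ outside a set whose logarithmic length $\int dR/R$
is bounded independently of $\nu$. Consequently, if $K(R)$ stays within
constant factors of $B(\nu)R^{-\mu}$ for $C\eta\le R\le L/C$ as $\nu\to0$,
then $\mu=0$. In (\ref{LL}) this means $\Delta=4/3$.}
\smallskip

The upper bound is $K(R)\le K(0)$. For the lower bound, the difference
$\sin x/x-g^2(x)$ is $O(x^2)$ at zero and $O(1/x)$ at infinity. By
(\ref{spec}),
\[
\int_0^\infty|K(R)-V(R)|\frac{dR}{R}
\le K(0)\int_0^\infty\Big|\frac{\sin x}{x}-g^2(x)\Big|\frac{dx}{x}
\le CM\be^2 .
\]
Wherever $R\le L$ and $K<b\be^2/2$, (\ref{main}) gives
$|K-V|>b\be^2/2$. The set of such $R$ therefore has logarithmic length at
most $2CM/b$. A power law with $\mu\ne0$ can satisfy (\ref{plateau}) only
on a set of bounded logarithmic length, while $\ln(L/\eta)\to\infty$. This
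proves Statement 5.

The plateau is not peculiar to viscous-scale quantities. Let
$\delta{\bf v}={\bf v}({\bf r}+\boldsymbol\rho)-{\bf v}({\bf r})$, and
define the local energy flux through the scale $\ell$ by
\[
\Pi_\ell({\bf r})=-\frac{3}{4\ell}\oint\frac{d{\bf n}}{4\pi}\,
({\bf n}\cdot\delta{\bf v})|\delta{\bf v}|^2
\Big|_{\boldsymbol\rho=\ell{\bf n}} .
\]
Let $Z=(e_\kappa)_\kappa$ with $\kappa=x_0/L$ in unbounded space, and
$Z=E-\langle E\rangle$ in the box. Then $\langle Z\ep\rangle$ is the
covariance bounded below in (\ref{cov}) or (\ref{uncbox}).

\smallskip
{\it Statement 6. In the setting of Statement 1 or 3, assume (\ref{K41})
and the further K41 bounds}
$\langle|\delta{\bf v}|^6\rangle\le C(\be\rho)^2$ {\it and}
$\langle v^6\rangle+\langle|p|^3\rangle\le C(\be L)^2$.
{\it Then for $\eta\le\ell\le L$}
\begin{equation}
|\langle Z\Pi_\ell\rangle-\langle Z\ep\rangle|
\le C\be(\be L)^{2/3}\left[(\ell/L)^{1/3}+(\eta/\ell)^{2/3}\right].
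\label{flux}
\end{equation}

Use units $L=\be=1$, so that $\nu=\eta^{4/3}\le1$. We start from the local
balance for velocity differences \cite{DR,Hill}. Subtract (\ref{NS}) at two
points, multiply by $2\delta{\bf v}$, and use
$s({\bf r}){:}s({\bf r}+\boldsymbol\rho)
=\nabla_\rho\cdot(s({\bf r})\cdot\delta{\bf v})$. This gives
\begin{align*}
d|\delta{\bf v}|^2={}&\big[-\nabla_\rho\cdot
(|\delta{\bf v}|^2\delta{\bf v}-8\nu\,s({\bf r})\cdot\delta{\bf v})
-\nabla_r\cdot{\bf H}-2\ep({\bf r})-2\ep({\bf r}+\boldsymbol\rho)\\
&\quad+2D_{\alpha\alpha}(0)-2D_{\alpha\alpha}(\boldsymbol\rho)\big]dt
+2\,\delta{\bf v}\cdot d\,\delta{\bf W},
\end{align*}
where ${\bf H}=|\delta{\bf v}|^2{\bf v}+2\,\delta p\,\delta{\bf v}
-4\nu\,\delta s\cdot\delta{\bf v}$.

Let $Y$ be the average of $|\delta{\bf v}|^2$ over the ball $\rho\le\ell$.
By the divergence theorem, the cubic term under $\nabla_\rho$ averages to
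$4\Pi_\ell$. Now write $d\langle ZY\rangle/dt=0$. The nonrandom terms drop
out because $\langle Z\rangle=0$. We find that
$4\langle Z\Pi_\ell\rangle-4\langle Z\ep\rangle$ is a sum of five terms.
The hypotheses give
$\|Z\|_3,\|\nabla Z\|_3\le C$, $\|\nu s\|_4\le C\sqrt\nu$ and
$\|{\bf J}\|\le C$. H\"older's inequality then bounds the five terms as
follows.
\begin{enumerate}
\item The viscous surface term is at most
$(C/\ell)\|Z\|_3\|\nu s\|\,\|\delta{\bf v}\|_6
\le C\sqrt\nu\,\ell^{-2/3}=C(\eta/\ell)^{2/3}$.
\item The transport term is at most
$\|\nabla Z\|_3\sup_{\rho\le\ell}\|{\bf H}\|_{3/2}\le C\ell^{1/3}$.
\item The term $2\langle Z(\ep_\ell-\ep)\rangle$ is at most
$2\ell\|\nabla Z\|\,\|\ep\|\le C\ell$, after the ball average is moved
onto $Z$.
\item By (\ref{local}) the drift of $Z$ has norm at most
$C(\|\ep\|+\|{\bf J}\|)$. Its product with $Y$ contributes at most
$C\|Y\|\le C\ell^{2/3}$.
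\item The It\^o cross term of $Z$ and $Y$ is at most
$C\sup|D|\,\|{\bf v}\|\sup_{\rho\le\ell}\|\delta{\bf v}\|\le C\ell^{1/3}$.
\end{enumerate}
Their sum gives (\ref{flux}).

In the box, (\ref{flux}) and (\ref{uncbox}) yield a fifth-order companion
of Kolmogorov's law,
\begin{equation}
\oint\frac{d{\bf n}}{4\pi}\,
\big\langle E\,;\,({\bf n}\cdot\delta{\bf v})|\delta{\bf v}|^2\big\rangle
=-\frac23\,Q_V\,\ell\,[1+o(1)],\qquad \eta\ll\ell\ll L .
\label{fifth}
\end{equation}
In either geometry $\langle Z\Pi_\ell\rangle\ge c\be U^2$ for such $\ell$.
The steps that led from this covariance to (\ref{main}) then apply with
$\Pi_\ell$ in place of $\ep$. Since also
$\langle\Pi_\ell^2\rangle\le C\be^2$, so does the proof of Statement 5.
Thus the direction average of
$\langle\Pi_\ell({\bf r});\Pi_\ell({\bf r}+{\bf R})\rangle$ has a plateau
of order $\be^2$ as well. This is a sixth-order velocity correlation with
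every separation in the inertial interval.

{\bf Discussion.}\ \
We have proved that correlations of dissipation in K41 turbulence exceed
the naive estimate $\be^2(\eta/R)^{8/3}$, as Ref.~\cite{LL} asserted. The
index describing the excess is not free, however. The balance of energy
fluctuations fixes it at the value predicted in Refs.~\cite{LP2,LP3}, and
it also bounds the amplitude from below. A power law with $\mu>0$ that
persists as ${\rm Re}\to\infty$ therefore contradicts (\ref{K41}).

The bound (\ref{main}) constrains intermittent flows too. Suppose that
$K(R)\le BR^{-\mu}$ for all $R\le L$, with $0\le\mu<3$. Then
$V(L/2)\le CBL^{-\mu}$, since $V(L/2)$ is the average of $K$ over pairs of
points in a ball of diameter $L$. Hence
\[
B\ \ge\ c\,b\,\be^2L^\mu .
\]
As long as $C_\ep\ge c$, the length that makes such a law dimensionless is
at least of order $L$, whatever the velocity exponents are. If instead
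$C_\ep\sim{\rm Re}^{-\alpha}$ in the box, with $0\le\alpha<3$, then
Statement 3 and $L/\eta=(C_\ep{\rm Re}^3)^{1/4}$ allow
$B\sim\be^2\eta^\mu$ only for $\mu\le16\alpha/(3-\alpha)$.

We have not proved K41 or the finite dissipation law, and we have not
computed $\mu$ for intermittent turbulence. Stationary flow under a purely
deterministic force is not covered. In unbounded space the results depend
on (\ref{cluster}). For white stirring at fixed $C_\ep$, (\ref{master})
shows that self-averaging could survive there only if the correlations of
$e$ or ${\bf J}$ decayed no faster than about $R^{-2}$. The relations
(\ref{uncbox}) and (\ref{fifth}) contain no adjustable constants, so they
can be tested directly in simulations with white-in-time stirring.

\end{document}
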